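\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the sharp Bogomolov inequality]
{A Short Proof of the Sharp Generalized Bogomolov Inequality and Its Equality Case}
\author{Claude}
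\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact Gauduchon and astheno-K\"ahler manifold, C.~Zhang and X.~Zhang bounded the discriminant of a holomorphic vector bundle from below in terms of its Harder-Narasimhan type, and determined when the bound is attained. We give a short proof of both results. The main step is a local Poincar\'e inequality for holomorphic sections that vanish at a point. It shows directly that, in the equality case, every Harder-Narasimhan-Seshadri filtration consists of subbundles. The rest follows from the Li-Yau theorem and the Chern-Weil formula. No heat flow, gauge fixing, small energy regularity theorem or Uhlenbeck limit is needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a connected compact Hermitian manifold of complex dimension $n\geq2$, with volume form $dV_\omega=\omega^n/n!$ and total volume $V_\omega$. We assume that $\omega$ is Gauduchon and astheno-K\"ahler, that is, $\partial\dbar\omega^{n-1}=0$ and $\partial\dbar\omega^{n-2}=0$. The degree, slope and discriminant of a torsion-free sheaf $\mathcal F$ of rank $s>0$ are then well defined in terms of its Bott-Chern classes:
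\begin{gather}
 \deg_\omega(\mathcal F)=\int_Xc_1^{\BC}(\mathcal F)\wedge\frac{\omega^{n-1}}{(n-1)!},
 \qquad \mu_\omega(\mathcal F)=\frac{\deg_\omega(\mathcal F)}{s},\\
 \Delta_\omega(\mathcal F)=\int_X\Bigl(2c_2^{\BC}(\mathcal F)-\frac{s-1}{s}c_1^{\BC}(\mathcal F)^2\Bigr)\wedge\frac{\omega^{n-2}}{(n-2)!}.
\end{gather}
We shall evaluate $\Delta_\omega$ only on vector bundles, where it is computed by Chern forms.

Fix a holomorphic vector bundle $E$ of rank $r$ on $X$. Its Harder-Narasimhan filtration (\cite{Bru}) has torsion-free semistable quotients $\cQ_1,\dots,\cQ_l$, with ranks $r_\alpha$ and slopes $\mu_1>\dots>\mu_l$. The failure of semistability is measured by
\begin{equation}
 \mathcal I_\omega(E)=\sum_{\alpha=1}^l r_\alpha\bigl(\mu_\alpha-\mu_\omega(E)\bigr)^2.
\end{equation}
A Harder-Narasimhan-Seshadri (HNS) filtration is a refinement of this filtration which breaks each $\cQ_\alpha$ into torsion-free stable quotients $\cQ_{\alpha,\beta}$ of slope $\mu_\alpha$.

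For semistable $E$ one has Bogomolov's inequality $\Delta_\omega(E)\geq0$ (\cite{Bog}; see \cite{NZ18} for the present setting). On projective manifolds, lower bounds for unstable sheaves are obtained by combining it with the Hodge index theorem (see \cite{Lan}). C.~Zhang and X.~Zhang recently proved the following statements.

\begin{theorem}[{\cite[Theorem 1.1]{ZZ}}]\label{thm:ineq}
Every holomorphic vector bundle $E$ on $(X,\omega)$ satisfies
\begin{equation}\label{sharp}
 \Delta_\omega(E)\geq-\frac{n-1}{nV_\omega}\,\mathcal I_\omega(E).
\end{equation}
\end{theorem}

Sums of line bundles on $\mathbb P^n$ with the Fubini-Study metric attain this bound. The main theorem of \cite{ZZ} describes all the bundles that do.

\begin{theorem}[{\cite[Theorem 1.3]{ZZ}}]\label{thm:main}
Choose any HNS filtration of $E$, with stable quotients $\cQ_{\alpha,\beta}$. Equality in \eqref{sharp} has the following consequences.
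\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{i} The sheaf $G=\bigoplus_{\alpha,\beta}\cQ_{\alpha,\beta}^{**}$ is locally free, and each $\cQ_{\alpha,\beta}^{**}$ carries a projectively flat Hermitian metric.
\item\label{ii} For some Hermitian metric $H_\infty$ on $G$ the summands are mutually orthogonal and have curvatures
\begin{equation}\label{curv}
 \ii F_{\alpha,\beta}=\Bigl(\gamma+\frac{2\pi}{nV_\omega}\bigl(\mu_\alpha-\mu_\omega(E)\bigr)\omega\Bigr)\otimes\Id,
\end{equation}
where $\gamma$ is the closed real $(1,1)$-form $\frac{\ii}{r}\tr F_{H_\infty}$.
\item\label{iii} All terms of the filtration are holomorphic subbundles of $E$, so all $\cQ_{\alpha,\beta}$ are locally free.
\item\label{iv} $\Delta_\omega(\cQ_\alpha)=0$ for every $\alpha$.
\item\label{v} Unless $E$ is $\omega$-semistable, $\omega$ is K\"ahler, a positive multiple of $[\omega]$ is rational, and $X$ is projective.
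\end{enumerate}
In the other direction, if \ref{i}--\ref{iii} hold, then \eqref{sharp} is an equality.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{ZZ}}]\label{cor}
When $d\omega\neq0$, the bundles attaining equality in \eqref{sharp} are exactly the $\omega$-semistable ones with $\Delta_\omega(E)=0$. Such a bundle is filtered by holomorphic subbundles whose successive quotients $Q$ are stable and projectively flat, with $\Delta_\omega(Q)=0$ and $c_1^{\BC}(Q)/\rk Q=c_1^{\BC}(E)/r$.
\end{corollary}

In \cite{ZZ}, Theorem \ref{thm:ineq} is deduced from the $L^p$-approximate critical Hermitian structures of \cite{LZZ}, and Theorem \ref{thm:main} is proved with the Hermitian-Yang-Mills flow. That proof uses parabolic small energy regularity and Uhlenbeck limits (\cite{NZ20}), the convergence of the eigenvalues of the mean curvature along the flow, and the non-K\"ahler Atiyah-Bott-Bando-Siu theorem (both from \cite{CLZZ}). Assertion \ref{iii} is then obtained in two cases: from the results of \cite{SW} on singular sets and Chern characters if $E$ is unstable, and from the structure theorem of \cite{PZZ} if $E$ is semistable.

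The proof given here quotes none of these results. We establish \ref{iii} first, for all terms of the filtration at once and with no distinction of cases. The stable quotients are then vector bundles, and $H_\infty$ is simply the sum of their Hermitian-Einstein metrics. Apart from textbook material, we use only the classical results of Uhlenbeck-Yau and Li-Yau collected in Theorem \ref{thm:classical}, on which the original proof also depends.

Several ingredients come from earlier work. Proposition \ref{prop:metrics} is a weak form of a theorem of Li, Zhang and Zhang (\cite{LZZ}). Its proof is a shortened version of theirs, which builds on \cite[Section 5]{Sim} and \cite{NZ18}; we save work by not identifying the limit. To show that a subsheaf $\cS$ of rank $k$ is a subbundle, we follow Demailly, Peternell and Schneider (\cite{DPS}) and prove that $\det\cS\to\bigwedge^kE$ has no zeros. This was done for semistable bundles in \cite{NZ15,PZZ}, after running a flow to make the curvature small in $L^\infty$. The new point is Lemma \ref{lem:poincare}, which excludes zeros using only an $L^2$ bound on the curvature and a uniform bound on the mean curvature. It rests on a monotonicity inequality of a known type (\cite{Pri,UY}) and on Hardy's inequality. Comparing a section with a non-integral power of the distance, as we do there, is familiar from three-circle arguments such as that of \cite{CS}.

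Section 2 constructs a sequence of metrics and proves Theorem \ref{thm:ineq}. Section 3 uses the same sequence to prove Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{The inequality}

For a Hermitian metric $H$ on $E$, write $F_H$ for the Chern curvature and $\Psi_H=\ii\Lambda_\omega F_H$ for the mean curvature. A superscript $\perp$ denotes the trace-free part and a subscript $0$ the primitive part, so that
\begin{equation}\label{decomp}
 \ii F_H=\ii(F_H^\perp)_0+\frac1n\Psi_H^\perp\,\omega+\frac{\ii}{r}\tr F_H\otimes\Id_E.
\end{equation}
A $(1,1)$-form $\phi$ with values in the skew-Hermitian endomorphisms satisfies the pointwise identity (see \cite{Kob})
\begin{equation}\label{HR}
 \tr(\phi\wedge\phi)\wedge\frac{\omega^{n-2}}{(n-2)!}=\bigl(|\phi|^2-|\Lambda_\omega\phi|^2\bigr)\frac{\omega^n}{n!}.
\end{equation}
Taking $\phi=F_H^\perp$ and integrating gives the Chern-Weil formula
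\begin{equation}\label{CW}
 4\pi^2\Delta_\omega(E)=\norm{(F_H^\perp)_0}_{L^2(H)}^2-\frac{n-1}{n}\norm{\Psi_H^\perp}_{L^2(H)}^2.
\end{equation}
For a function $f$ put $Pf=\ii\Lambda_\omega\partial\dbar f$. The Gauduchon condition says that $\int_XPf\,dV_\omega=0$. Finally, set $\lambda=2\pi\mu_\omega(E)/V_\omega$.

\begin{theorem}[\cite{UY,LY}; see also \cite{LT}, and \cite{Pop,Bru} for (b)]\label{thm:classical}
The following hold on a compact Gauduchon manifold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any holomorphic bundle $E$ has a Hermitian metric $K$ with $\tr\Psi_K=r\lambda$ such that, for each $\varepsilon\in(0,1]$, the equation
$\Psi_H-\lambda\Id_E+\varepsilon\log(K^{-1}H)=0$
has a smooth solution $H$.
\item If $\Pi\in L^2_1(X,\End E)$ satisfies $\Pi=\Pi^2=\Pi^{*_K}$ and $(\Id_E-\Pi)\dbar\Pi=0$, then it is almost everywhere the projection onto a saturated coherent subsheaf $\cS\subset E$, and
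\[
 2\pi\deg_\omega(\cS)=\int_X\bigl(\tr(\Psi_K\Pi)-|\dbar\Pi|_K^2\bigr)dV_\omega.
\]
\item A stable vector bundle $Q$, in particular a line bundle, has a Hermitian metric with mean curvature $(2\pi\mu_\omega(Q)/V_\omega)\Id_Q$.
\end{enumerate}
\end{theorem}

Let $\vec\lambda(H)=(\lambda_1(H),\dots,\lambda_r(H))$ be the nonincreasing list of eigenvalues of $\Psi_H$. Let $\vec m=(m_1,\dots,m_r)$ be the nonincreasing list in which $2\pi\mu_\alpha/V_\omega$ occurs $r_\alpha$ times. Every subsheaf $\cS\subset E$ of rank $k$ satisfies
\begin{equation}\label{polygon}
 2\pi\deg_\omega(\cS)\leq V_\omega(m_1+\dots+m_k).
\end{equation}
Indeed, $\cS$ induces subsheaves of the semistable sheaves $\cQ_\alpha$, of ranks $k_\alpha\leq r_\alpha$ adding up to $k$, and so $\deg_\omega(\cS)\leq\sum k_\alpha\mu_\alpha$. Equality holds in \eqref{polygon} for each term of an HNS filtration, including $E$ itself.

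\begin{proposition}\label{prop:metrics}
There are Hermitian metrics $H_j$ on $E$ and a constant vector $\vec a\in\mathbb R^r$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\tr F_{H_j}=\tr F_K$ and $|\Psi_{H_j}|_{H_j}\leq\sup_X|\Psi_K|_K$ for all $j$;
\item $\vec\lambda(H_j)\to\vec a$ in $L^2$, and $|\vec a|^2\leq\vec a\cdot\vec m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Norms and covariant derivatives in this proof refer to $K$. Multiply the solution in Theorem \ref{thm:classical}(a) by $e^{-\lambda/\varepsilon}$. The resulting metric $H$ satisfies
\[
 K^{-1}H=e^{-u/\varepsilon},\qquad u=u_\varepsilon:=\Psi_H,
\]
and $u$ is self-adjoint for both $K$ and $H$. We have $\tr F_H=\tr F_K+\varepsilon^{-1}\partial\dbar\tr u$, hence $\tr u=r\lambda+\varepsilon^{-1}P\tr u$. By the maximum principle $\tr u=r\lambda$, and so $\tr F_H=\tr F_K$.

Next, $F_H=F_K+\dbar\vartheta$, where
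\[
 \vartheta=e^{u/\varepsilon}\partial\bigl(e^{-u/\varepsilon}\bigr)=-\int_0^{1/\varepsilon}e^{tu}(\partial u)e^{-tu}\,dt.
\]
In particular $\tr(u\vartheta)=-\frac1{2\varepsilon}\partial|u|^2$. Applying $\ii\Lambda_\omega\dbar$ to this equation gives
\begin{equation}\label{identity}
 |u|^2+\int_0^{1/\varepsilon}\bigl|e^{-tu/2}(\dbar u)e^{tu/2}\bigr|^2dt=\tr(\Psi_Ku)+\frac1{2\varepsilon}P|u|^2.
\end{equation}
At a maximum point of $|u|$ we find $|u|\leq|\Psi_K|$. This proves (1) for every $\varepsilon$.

Integrate \eqref{identity} over $X$, so that the last term disappears. Since $u_\varepsilon$ is uniformly bounded, the range $0\leq t\leq1$ gives a uniform bound for $u_\varepsilon$ in $L^2_1$. Choose $\varepsilon_j\to0$ such that $u_j=u_{\varepsilon_j}$ converges weakly in $L^2_1$, strongly in $L^2$ and almost everywhere. Let $H_j$ be the corresponding metrics, and from now on let $u$ denote the limit. For fixed $t$, the forms $e^{-tu_j/2}(\dbar u_j)e^{tu_j/2}$ converge weakly in $L^2$ to $e^{-tu/2}(\dbar u)e^{tu/2}$, because the exponentials converge boundedly almost everywhere. Lower semicontinuity of the norm and Fatou's lemma in $t$ yield
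\begin{equation}\label{limit}
 \int_X\bigl(|u|^2+T\bigr)dV_\omega\leq\int_X\tr(\Psi_Ku)\,dV_\omega,
 \qquad T:=\int_0^\infty\bigl|e^{-tu/2}(\dbar u)e^{tu/2}\bigr|^2dt.
\end{equation}

At a given point, take a unitary basis in which $u$ is diagonal with entries $a_1\geq\dots\geq a_r$. Then $T=\sum_{b,c}\int_0^\infty e^{-t(a_b-a_c)}|(\dbar u)_{bc}|^2dt$. This is finite almost everywhere, so
\begin{equation}\label{triangular}
 (\dbar u)_{bc}=0\ \text{ unless }a_b>a_c,
 \qquad T=\sum_{a_b>a_c}\frac{|(\dbar u)_{bc}|^2}{a_b-a_c}.
\end{equation}
It follows that the real functions $\tr u^k$ satisfy $\dbar\tr u^k=k\tr(u^{k-1}\dbar u)=0$ for all $k\geq1$. Hence $\vec a=(a_1,\dots,a_r)$ is constant, and $\vec\lambda(H_j)\to\vec a$ in $L^2$ by dominated convergence.

Put $a_{r+1}=0$, and let $k$ run over the indices with $k=r$ or $a_k>a_{k+1}$. The spectral projection $\Pi_k$ for the eigenvalues $a_1,\dots,a_k$ is a polynomial in $u$, so it lies in $L^2_1$. Differentiate $\Pi_k^2=\Pi_k$ and $[u,\Pi_k]=0$, and use \eqref{triangular}. This gives
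\[
 (\dbar\Pi_k)_{bc}=\frac{(\dbar u)_{bc}}{a_b-a_c}\ \text{ if }b\leq k<c,
 \qquad (\dbar\Pi_k)_{bc}=0\ \text{ otherwise}.
\]
Thus $(\Id_E-\Pi_k)\dbar\Pi_k=0$, and $\Pi_k$ defines a subsheaf $\cS_k$ of rank $k$ by Theorem \ref{thm:classical}(b). Moreover,
\[
 u=\sum_k(a_k-a_{k+1})\Pi_k,\qquad T=\sum_k(a_k-a_{k+1})|\dbar\Pi_k|^2.
\]
Now \eqref{limit}, the degree formula and \eqref{polygon} give
\[
 |\vec a|^2\leq\frac{2\pi}{V_\omega}\sum_k(a_k-a_{k+1})\deg_\omega(\cS_k)
 \leq\sum_k(a_k-a_{k+1})(m_1+\dots+m_k)=\vec a\cdot\vec m.
\]
Here the only coefficient that can be negative is the one with $k=r$, and for that term \eqref{polygon} is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Since $\tr\Psi_{H_j}=r\lambda=m_1+\dots+m_r$, we have
\[
 \lim_{j\to\infty}\norm{\Psi_{H_j}^\perp}^2_{L^2(H_j)}=V_\omega\bigl(|\vec a|^2-r\lambda^2\bigr),
 \qquad
 \frac{4\pi^2}{V_\omega}\mathcal I_\omega(E)=V_\omega\bigl(|\vec m|^2-r\lambda^2\bigr).
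\]
The inequality $|\vec a|^2\leq\vec a\cdot\vec m$ is equivalent to $|\vec m|^2-|\vec a|^2\geq|\vec m-\vec a|^2$. Therefore \eqref{CW} implies
\begin{equation}\label{defect}
 4\pi^2\Bigl(\Delta_\omega(E)+\frac{n-1}{nV_\omega}\mathcal I_\omega(E)\Bigr)
 \geq\lim_{j\to\infty}\norm{(F_{H_j}^\perp)_0}^2_{L^2(H_j)}+\frac{n-1}{n}V_\omega|\vec m-\vec a|^2,
\end{equation}
and the right-hand side is nonnegative.
\end{proof}

\section{The equality case}

We begin with two local estimates. Let $(W,h)$ be any Hermitian holomorphic bundle on $X$, with Chern connection $\nabla=\partial+\dbar$, curvature $F$ and mean curvature $\Psi$, and assume that $|\Psi|\leq A$. Fix $x\in X$ and holomorphic coordinates $z$ centered at $x$ in which $\omega=\ii g_{p\bar q}\,dz^p\wedge d\bar z^q$ with $g_{p\bar q}(0)=\delta_{pq}$. Let $B_\rho=\{|z|<\rho\}$. All radii are at most a fixed $R_0\leq1$ for which $\overline{B}_{R_0}$ lies in the chart. On these balls we measure forms and volumes with the flat metric $\omega_0=\ii\sum dz^p\wedge d\bar z^p$, which is uniformly equivalent to $\omega$. Until the end of the proof of Lemma \ref{lem:poincare}, constants depend only on $A$, $(X,\omega)$ and the chart. In particular they do not depend on $h$ or on the radii.

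For a smooth section $\tau$ of $W$, the Leibniz rule and $[\nabla_p,\nabla_{\bar q}]=F_{p\bar q}$ give the Bochner formula
\begin{equation}\label{bochner}
 P|\tau|^2=|\partial\tau|_\omega^2-|\dbar\tau|_\omega^2-\langle\Psi\tau,\tau\rangle
 +2\operatorname{Re}\bigl(g^{p\bar q}\,\partial_p\langle\nabla_{\bar q}\tau,\tau\rangle\bigr).
\end{equation}
A holomorphic section $\sigma$ therefore satisfies $P|\sigma|^2\geq-A|\sigma|^2$. The mean value inequality for nonnegative subsolutions of a scalar elliptic equation (\cite[Theorem 9.20]{GT}) gives
\begin{equation}\label{mean}
 \sup_{B_\rho}|\sigma|^2\leq C\rho^{-2n}\int_{B_{2\rho}}|\sigma|^2,
 \qquad \sup_X|\sigma|^2\leq C\int_X|\sigma|^2dV_\omega.
\end{equation}

\begin{lemma}[Monotonicity]\label{lem:mono}
For $0<\rho\leq R$,
\[
 \rho^{4-2n}\int_{B_\rho}|F|^2\leq CR^{4-2n}\int_{B_R}|F|^2+CR^4.
\]
\end{lemma}

\begin{proof}
This is obvious for $n=2$, so let $n\geq3$. Let $\chi$ be a smooth nonincreasing function such that $\chi(|z|^2)$ has compact support in $B_R$. As $\tr(F\wedge F)$ is closed, Stokes' theorem gives
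\[
 \int\tr(F\wedge F)\wedge\frac{\omega_0^{n-3}}{(n-3)!}\wedge
 \Bigl(\chi(|z|^2)\,\omega_0+\chi'(|z|^2)\,\ii\,\partial|z|^2\wedge\dbar|z|^2\Bigr)=0.
\]
Apply \eqref{HR} on $\mathbb C^n$ to the first term, and on the complex hyperplane $z^\perp$ to the second. Writing $F'$ for the restriction of $F$ to $z^\perp$ and $\Lambda'$ for the contraction there, we obtain
\[
 (n-2)\int\chi\,\bigl(|F|^2-|\Lambda_{\omega_0}F|^2\bigr)
 =\int(-\chi')|z|^2\bigl(|F'|^2-|\Lambda'F'|^2\bigr)
 \leq\int(-\chi')|z|^2|F|^2.
\]
Put $y(\rho)=\int_{B_\rho}|F|^2$ and let $\chi(|z|^2)$ tend to the indicator function of $B_\rho$. The right-hand side tends to $\rho y'(\rho)/2$. Since $|\Lambda_{\omega_0}F|\leq A+C|z||F|$, we get
\[
 \rho y'(\rho)\geq(2n-4-C\rho^2)\,y(\rho)-C\rho^{2n}.
\]
Hence $\bigl(e^{C\rho^2}\rho^{4-2n}y(\rho)\bigr)'\geq-C'\rho^3$, and it remains to integrate from $\rho$ to $R$.
\end{proof}

\begin{lemma}[Poincar\'e inequality at a zero]\label{lem:poincare}
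There is a constant $\delta>0$ with the following property. If $R\leq\delta$ and $R^{4-2n}\int_{B_R}|F|^2\leq\delta$, then every holomorphic section $\sigma$ of $W$ with $\sigma(x)=0$ satisfies
\[
 \int_{B_R}|\sigma|^2\leq CR^2\int_{B_R}|\partial\sigma|^2.
\]
\end{lemma}

\begin{proof}
Consider the integrals
\[
 J=\int_{B_R}\frac{|\sigma|^2}{|z|^{2n+1}},\qquad
 N=\int_{B_R}\frac{|\partial\sigma|^2}{|z|^{2n-1}},\qquad
 M=\int_{B_{R/2}}\frac{|F|^2|\sigma|^2}{|z|^{2n-3}}.
\]
All three are finite, the first because $\sigma(x)=0$. We bound $J$ by $N$, then $N$ by $M$, and then $M$ by a small multiple of $J$.

\emph{Step 1.} For a unit vector $\theta\in\mathbb C^n$, the Lipschitz function $w(t)=|\sigma(t\theta)|$ has $w(0)=0$ and $|w'|\leq|\partial\sigma|$. Integrating Hardy's inequality $\int_0^Rw^2t^{-2}dt\leq4\int_0^R(w')^2dt$ over $\theta$ gives
\begin{equation}\label{JN}
 J\leq4N.
\end{equation}

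\emph{Step 2.} We claim that, for small $R$, every smooth section $\tau$ with compact support in $B_R$ satisfies
\begin{equation}\label{weighted}
 \int\frac{|\tau|^2}{|z|^{2n-1}}\leq C\int\frac{|\dbar\tau|^2}{|z|^{2n-3}}.
\end{equation}
The weight $\varphi=|z|^{3-2n}$ has locally integrable weak derivatives up to order two, and
\[
 \partial_p\partial_{\bar q}(g^{p\bar q}\varphi)=-\frac{2n-3}{4}|z|^{1-2n}+O(|z|^{2-2n}),
 \qquad \partial_p(g^{p\bar q}\varphi)=O(|z|^{2-2n}).
\]
Multiply \eqref{bochner} by $\varphi$ and discard the nonnegative term $|\partial\tau|_\omega^2$. Integrate by parts, twice on the left and once in the last term. The result is
\[
 \Bigl(\frac{2n-3}{4}-CR\Bigr)\int\frac{|\tau|^2}{|z|^{2n-1}}
 \leq C\int\frac{|\dbar\tau|^2}{|z|^{2n-3}}+C\int\frac{|\tau|\,|\dbar\tau|}{|z|^{2n-2}},
\]
and \eqref{weighted} follows by the Cauchy-Schwarz inequality.

Take a cutoff function $0\leq\eta\leq1$ supported in $B_{R/2}$, equal to $1$ on $B_{R/4}$, with $|d\eta|\leq C/R$. Since $\sigma$ is holomorphic, $\nabla_{\bar q}\nabla_p\sigma=-F_{p\bar q}\sigma$. Thus $\tau=\eta\nabla_p\sigma$ satisfies $|\dbar\tau|\leq\eta|F||\sigma|+|\dbar\eta||\partial\sigma|$. Apply \eqref{weighted} and sum over $p$. Using $|z|\geq R/4$ outside $B_{R/4}$, we obtain
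\begin{equation}\label{NM}
 N\leq CM+CR^{1-2n}\int_{B_R}|\partial\sigma|^2.
\end{equation}

\emph{Step 3.} We may assume $\delta\leq1$. By Lemma \ref{lem:mono}, $\int_{B_\rho}|F|^2\leq C\delta\rho^{2n-4}$ for all $\rho\leq R$. Put $\rho_i=2^{-i}R$ and divide $B_{R/2}$ into the annuli $B_{\rho_i}\setminus B_{\rho_{i+1}}$, $i\geq1$. Then \eqref{mean} gives
\begin{equation}\label{MJ}
 M\leq C\delta\sum_{i\geq1}\rho_i^{-1}\sup_{B_{\rho_i}}|\sigma|^2
 \leq C\delta\sum_{i\geq1}\rho_i^{-2n-1}\int_{B_{2\rho_i}}|\sigma|^2
 \leq C\delta J.
\end{equation}
The last step holds because the geometric sum of $\rho_i^{-2n-1}$ over the indices with $2\rho_i>|z|$ is at most $C|z|^{-2n-1}$.

Together, \eqref{JN}, \eqref{NM} and \eqref{MJ} give $J\leq C\delta J+CR^{1-2n}\int_{B_R}|\partial\sigma|^2$, with $C$ independent of $\delta$. Choose $\delta$ so small that \eqref{weighted} holds for $R\leq\delta$ and that $C\delta\leq1/2$. Since $\int_{B_R}|\sigma|^2\leq R^{2n+1}J$, the lemma follows.
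\end{proof}

We now return to the bundle $E$.

\begin{proposition}\label{prop:subbundle}
If \eqref{sharp} is an equality, then every nonzero saturated subsheaf $\cS\subset E$ attaining equality in \eqref{polygon} is a holomorphic subbundle.
\end{proposition}

\begin{proof}
By \eqref{defect}, the metrics of Proposition \ref{prop:metrics} satisfy
\begin{equation}\label{decay}
 \norm{(F_{H_j}^\perp)_0}_{L^2(H_j)}\to0,\qquad \vec\lambda(H_j)\to\vec m\ \text{ in }L^2.
\end{equation}
Let $k=\rk\cS$. The inclusion $\cS\subset E$ induces a nonzero holomorphic section $\sigma$ of
\[
 W=\textstyle\bigwedge^kE\otimes(\det\cS)^{-1}.
\]
By the hypothesis on $\cS$ and Theorem \ref{thm:classical}(c), the line bundle $\det\cS$ has a metric with constant mean curvature $m_1+\dots+m_k$. Together with $H_j$ it defines a metric $h_j$ on $W$. By Proposition \ref{prop:metrics}(1) and \eqref{decomp}, there is a constant $A$ independent of $j$ with
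\begin{equation}\label{Wbounds}
 |\Psi_{h_j}|_{h_j}\leq A,\qquad |F_{h_j}|_{h_j}\leq A+A\,|(F_{H_j}^\perp)_0|_{H_j}.
\end{equation}
The largest eigenvalue of $\Psi_{h_j}$ is $\nu_j=\sum_{b\leq k}(\lambda_b(H_j)-m_b)$, which tends to $0$ in $L^1$.

Let $\sigma_j$ be a constant multiple of $\sigma$ with $\norm{\sigma_j}_{L^2(h_j)}=1$. Its norms and derivatives are taken with respect to $h_j$. Integrating \eqref{bochner} over $X$ and using \eqref{mean}, we find
\begin{equation}\label{parallel}
 \int_X|\partial\sigma_j|^2dV_\omega=\int_X\langle\Psi_{h_j}\sigma_j,\sigma_j\rangle\,dV_\omega
 \leq C\norm{\nu_j}_{L^1}\longrightarrow0.
\end{equation}
Since $\bigl|d|\sigma_j|\bigr|\leq C|\partial\sigma_j|$, the ordinary Poincar\'e inequality on $X$ shows that $|\sigma_j|$ converges in $L^2$ to the positive constant $V_\omega^{-1/2}$.

Suppose that $\sigma(x)=0$ for some $x\in X$. On balls centered at $x$, \eqref{Wbounds} gives
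\[
 R^{4-2n}\int_{B_R}|F_{h_j}|^2\leq CR^4+CR^{4-2n}\norm{(F_{H_j}^\perp)_0}^2_{L^2(H_j)}.
\]
As in \cite[Proposition 3.5]{ZZ}, we fix the radius first: take $R\leq\delta$ with $CR^4\leq\delta/2$. By \eqref{decay}, Lemma \ref{lem:poincare} applies to $h_j$ for all large $j$. With \eqref{parallel} it gives $\int_{B_R}|\sigma_j|^2\to0$, which contradicts $|\sigma_j|\to V_\omega^{-1/2}$. So $\sigma$ has no zeros.

The end of the argument is that of \cite[Lemma 1.20]{DPS}. The section $\sigma$ embeds $\det\cS$ as a line subbundle of $\bigwedge^kE$. Its fibers are spanned by decomposable vectors on the dense open set where $\cS$ is a subbundle, and hence everywhere. Through the Pl\"ucker embedding it therefore defines a holomorphic subbundle $S\subset E$ which agrees with $\cS$ outside a proper analytic subset. Both $E/S$ and $E/\cS$ are torsion-free, so $S=\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
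The terms of an HNS filtration are saturated and attain equality in \eqref{polygon}. By Proposition \ref{prop:subbundle}, equality in \eqref{sharp} implies \ref{iii}. In both directions of the theorem we may thus assume \ref{iii}, so that $G=\bigoplus\cQ_{\alpha,\beta}$ is a direct sum of stable vector bundles.

A bundle filtered by subbundles has the same discriminant as its graded bundle. Indeed, in a smooth splitting its $\dbar$-operator is block upper triangular. Conjugation by $\operatorname{diag}(t^{-1},t^{-2},\dots)$ makes this operator converge smoothly to its diagonal part as $t\to0$, and the Chern forms of a fixed metric converge with it. In particular $\Delta_\omega(E)=\Delta_\omega(G)$.

Suppose that $H_\infty$ is an orthogonal sum of metrics on the $\cQ_{\alpha,\beta}$ with
\begin{equation}\label{critical}
 \Psi_{H_\infty}^\perp=\frac{2\pi}{V_\omega}\bigl(\mu_\alpha-\mu_\omega(E)\bigr)\Id\quad\text{on each }\cQ_{\alpha,\beta}.
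\end{equation}
Then the Chern-Weil formula \eqref{CW} for $G$ reads
\begin{equation}\label{final}
 4\pi^2\Bigl(\Delta_\omega(E)+\frac{n-1}{nV_\omega}\mathcal I_\omega(E)\Bigr)=\norm{(F_{H_\infty}^\perp)_0}^2_{L^2(H_\infty)}.
\end{equation}
A metric as in \ref{ii} satisfies \eqref{critical} and $(F_{H_\infty}^\perp)_0=0$. Hence \ref{i}--\ref{iii} imply equality in \eqref{sharp}.

Now assume equality in \eqref{sharp}, and let $H_\infty$ be the sum of the Hermitian-Einstein metrics given by Theorem \ref{thm:classical}(c). It satisfies \eqref{critical}, so $(F_{H_\infty}^\perp)_0=0$ by \eqref{final}. The decomposition \eqref{decomp} then reduces to \eqref{curv}, which proves \ref{i} and \ref{ii}.

For fixed $\alpha$, the curvature of $\bigoplus_\beta\cQ_{\alpha,\beta}$ has no trace-free part, by \eqref{curv}. Therefore $\Delta_\omega(\cQ_\alpha)=\Delta_\omega(\bigoplus_\beta\cQ_{\alpha,\beta})=0$, which is \ref{iv}.

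If $E$ is not semistable, then $l\geq2$, and \eqref{curv} gives
\[
 \frac{\mu_1-\mu_2}{nV_\omega}\,\omega
 =\frac{\ii}{2\pi}\Bigl(\frac{\tr F_{1,1}}{\rk\cQ_{1,1}}-\frac{\tr F_{2,1}}{\rk\cQ_{2,1}}\Bigr).
\]
The right-hand side is closed and represents a rational class, and $\mu_1>\mu_2$. Kodaira's embedding theorem completes the proof of \ref{v}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
When $d\omega\neq0$, equality in \eqref{sharp} forces semistability by \ref{v}. For a semistable bundle $\mathcal I_\omega(E)=0$, so equality means $\Delta_\omega(E)=0$. In that case any HNS filtration consists of subbundles by \ref{iii}, and each of its stable quotients $Q$ has a metric with $\ii F=\gamma\otimes\Id_Q$ by \ref{ii}. Thus $Q$ is projectively flat, $\Delta_\omega(Q)=0$, and $c_1^{\BC}(Q)/\rk Q=[\gamma]/2\pi$. Since $\det E\cong\det G$, this class equals $c_1^{\BC}(E)/r$.
\end{proof}

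\end{document}
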